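# A short proof that random involutions give cubic graphical regular representations of classical groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A Cayley graph of a group $G$ is a *graphical regular representation* (GRR) if its full automorphism group is $G$. Throughout, $q=p^f$ with $p$ prime, $m=\lfloor n/2\rfloor$, and $G$ is one of the following simple groups. The last three columns are used only in the proof.

| $G$ | range | $e$ | $\ell$ | $\iota$ | $\beta$ |
|---|---|---|---|---|---|
| $\mathrm{PSL}_n(q)$ | $n\ge9$ | $n$ | $n-1$ | $\lfloor n^2/2\rfloor$ | $(3m^2+m)/2$ |
| $\mathrm{PSU}_n(q)$ | $n\ge5$ | $2n$ ($n$ odd), $2n-2$ ($n$ even) | $n-1$ | $\lfloor n^2/2\rfloor$ | $m^2+m$ |
| $\mathrm{PSp}_n(q)$ | $n\ge10$ even | $n$ | $m$ | $m^2+m$ | $3m^2/4+m$ |
| $\mathrm{P\Omega}_n(q)$ | $n\ge9$, $nq$ odd | $n-1$ | $m$ | $m^2+m$ | $m^2/2+m$ |
| $\mathrm{P\Omega}^\pm_n(q)$ | $n\ge14$ even | $n-2$ for $+$, $n$ for $-$ | $m$ | $m^2-1$ | $(3m^2+2m-1)/4$ |

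**Theorem.** *Let $r$ be a prime such that $p$ has order $ef$ modulo $r$, and let $x\in G$ have order $r$. For a uniformly random involution $y\in G$, the probability that $\mathrm{Cay}(G,\{x,x^{-1},y\})$ is not a GRR is*
$$O\big(q^{-n/3}+q^{-n^2/400}\big),$$
*with an absolute implied constant. In particular, it tends to $0$ as $q^n\to\infty$.*

**Previous work.** The convergence statement, for exactly these groups and elements, is the main theorem of Xia [X1]. Xia, Zheng and Zhou [XZZ] extended his method to some groups of smaller rank in characteristic 2. They thereby completed the proof that all but finitely many nonabelian finite simple groups have a cubic GRR. Xia [X2] treated valencies at least 5 by quoting the estimates of [X1]. I know of no other proof of the theorem.

The proof in [X1] has two long parts.

- Generation is proved in seven separate calculations. They use King's analysis [K] of the overgroups of $x$, which rests on the classification in [GPPS], and the Bray–Holt–Roney-Dougal tables of maximal subgroups.
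- Automorphisms inverting $x$ are handled by computing exact normalisers, embedding centralisers in maximal subgroups, tabulating their indices, and applying the Liebeck–Shalev bound for involutions in maximal subgroups.

**What is new.** We keep Xia's initial reduction to a union bound and replace both parts. None of the results or computations just listed is needed. There are three simplifications.

1. We count involutions through the sum of the character degrees. This sum behaves well under sections and extensions of small index, so exact subgroup structures are irrelevant.
2. The almost simple irreducible overgroups of $x$ outside the geometric classes have order $n^{O(n)}$, independently of $q$. A trivial count of their representations then replaces their classification.
3. A linear map inverting $x$ pairs off the nontrivial eigenlines of $x$. This bounds its centraliser by linear algebra, for all families together.

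Like the original, the proof depends on the classification of finite simple groups. Here it enters only through textbook facts, in Lemma 4.

**Notation.** All implied constants are absolute. Write $A\preceq B$ if $A\le(n^nf)^{O(1)}B$. Let $i(H)$ be the number of solutions of $h^2=1$ in $H$, and $k(H)$ the number of conjugacy classes.

Let $V=\mathbb F_Q^n$ be the natural module of $G$, where $Q=p^b$ is $q^2$ in the unitary case and $q$ otherwise. Let $d$ be the order of $Q$ modulo $r$. Then $p$ has order $db=ef$ modulo $r$, and the table gives
$$n-2\le d\le n,\qquad d>n/2,\qquad d\notin\{1,2,3,4,6\},\qquad r>db.\tag{1}$$
The symbol $\mathrm O_k$ denotes an orthogonal isometry group of any type.

## 2. Standard facts

**(F1) Godsil's criterion** ([G, Theorem 3.3], in the form also used in [X1, XZZ]). Suppose that a nonabelian simple group $G$ has no proper subgroup of index at most 47 and is generated by an element $x$ of odd prime order and an involution $y$. If no nontrivial automorphism of $G$ preserves $\{x,x^{-1},y\}$, then the corresponding Cayley graph is a GRR.

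**(F2) Two counts.** The group $G$ has at least $q^\iota/8$ involutions, as one sees from a single conjugacy class ([LS, Proposition 4.1], [K, Proposition 3.1]). If $X$ is $\mathrm{GL}_k(q)$, $\mathrm{GU}_k(q)$, $\mathrm{Sp}_k(q)$ or $\mathrm O_k(q)$, then $k(X)=O(q^{\operatorname{rank}X})$, where the rank is that of the algebraic group [FG, §3].

**(F3) Aschbacher's theorem** [KL, Theorem 1.2.1 and Chapter 4]. Every maximal subgroup of $G$ lies in one of the geometric classes $\mathcal C_1,\dots,\mathcal C_8$, recalled in Section 4, or in the class $\mathcal S$. The members of $\mathcal C_2,\mathcal C_3,\mathcal C_6,\mathcal C_8$ form $n^{O(1)}$ conjugacy classes. A member of $\mathcal S$ is almost simple. A cover of its socle is absolutely irreducible on $V$, cannot be realised over a proper subfield, and is not a classical group with natural module $V$.

**(F4) Non-linear involutions** ([GLS, §§4.5, 4.9], [BG, Chapter 3]). Let $\alpha\in\mathrm{Aut}(G)$ be an involution not induced by $\mathrm{GL}(V)$. Then a subgroup of bounded index in $C_G(\alpha)$ is a section of one of the following:

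- $\mathrm{GL}_n(\sqrt q)$ or $\mathrm{GU}_n(\sqrt q)$, with $G$ linear;
- $\mathrm{Sp}_{2m}(q)$ or $\mathrm O_n(q)$, with $G$ linear or unitary;
- $\mathrm{Sp}_n(\sqrt q)$ or $\mathrm O_n(\sqrt q)$, with $G$ symplectic or orthogonal respectively.

**(F5) Modules in defining characteristic.** Let $L$ be a simply connected quasisimple group of Lie type over $\mathbb F_s$ in characteristic $p$, and put $S=L/Z(L)$. Consider a nontrivial absolutely irreducible $L$-module of dimension $n$ with minimal field $\mathbb F_Q$.

(a) There are integers $w\ge2$ and $k\ge1$ such that $w^k\le n$ and $S$ embeds in $\mathrm{PGL}_w(Q^k)$. Here $Q^k=s$, except that $Q^k$ may be $s^2$ in types ${}^2A,{}^2D,{}^2E_6$ and $s^3$ in type ${}^3D_4$. This follows from Steinberg's tensor product theorem [KL, 5.4.6, 5.4.7].

(b) The following hold for twisted and untwisted groups alike ([KL, 5.4.11–5.4.13], [L]).

- In types $F_4,E_6,E_7,E_8$ we have $n\ge25,27,56,248$ respectively.
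- In type $D_4$ we have $n=8$ or $n\ge26$.
- In the other classical types of rank at least 4, let $\nu$ be the natural dimension. If $n\le\nu+2$, the module is natural up to automorphisms. In type $A$ this holds for $n\le2\nu+2$, apart from the exterior square when $\nu=5$.

## 3. Counting involutions and overgroups

Put $\sigma(H)=\sum_{\chi\in\mathrm{Irr}(H)}\chi(1)$. The Frobenius–Schur formula and Cauchy–Schwarz give the classical inequalities
$$i(H)\le\sigma(H)\le\sqrt{k(H)|H|}.$$
Clearly $\sigma$ is multiplicative on direct products and does not increase on passing to a quotient. For $K\le H$, restricting and inducing the sum of all irreducible characters gives
$$\sigma(K)\le\sigma(H)\le|H:K|\,\sigma(K).\tag{2}$$
By (F2) and $|X|=O(q^{\dim X})$, we have $\sigma(X)=O(q^{\gamma})$, where
$$\gamma=\frac{k(k+1)}2\ \text{ for }\mathrm{GL}_k(q),\mathrm{GU}_k(q),\qquad \gamma=\frac{k(k+2)}4\ \text{ for }\mathrm{Sp}_k(q),\qquad\gamma=\Big\lfloor\frac{k^2}4\Big\rfloor\ \text{ for }\mathrm O_k(q).\tag{3}$$
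Degree-sum bounds of this shape are well known; see for example [V].

Call $H\le G$ *standard* if it has a subgroup of index $O(n)$ that is a section of a group in the appropriate list below.

- **$G$ linear:** $\mathrm{GL}_{n/t}(q^t)$ with $t\ge2$, $\mathrm{GL}_{n/2}(q)^2$, $\mathrm{GL}_n(\sqrt q)$, $\mathrm{GU}_n(\sqrt q)$, $\mathrm{Sp}_{2m}(q)$, $\mathrm O_n(q)$.
- **$G$ unitary:** $\mathrm{GU}_{n/t}(q^t)$ with $t\ge3$, $\mathrm{Sp}_{2m}(q)$, $\mathrm O_n(q)$.
- **$G$ symplectic or orthogonal**, with $Y=\mathrm{Sp}$ or $\mathrm O$ respectively: $Y_{n/t}(q^t)$ with $t\ge2$, $Y_k(q)\times Y_{n-k}(q)$ with $k,n-k\ge d/2$, $Y_n(\sqrt q)$, $\mathrm{GL}_{n/2}(q)$, $\mathrm{GU}_{n/2}(q)$.

**Lemma 1.** *If $H$ is standard, then $i(H)\preceq q^\beta$.*

*Proof.* Substitution in (3) bounds the exponent of $q$ in the three lists by $n(n+2)/4$, $m^2+m$ and $m^2/2+m$ respectively. Each is at most $\beta$ in the stated range. Now apply (2). ∎

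Since $r\nmid Q-1$, the element $x$ has a unique lift of order $r$ to $\mathrm{GL}(V)$, which we also call $x$. Nontrivial irreducible $\mathbb F_Q\langle x\rangle$-modules have dimension $d>n/2$. Hence
$$V=W\oplus V_0,$$
where $W$ is irreducible of dimension $d$ and $V_0=C_V(x)$. The $d$ eigenvalues of $x$ on $W$ are distinct. If $G$ preserves a form, then $V_0=W^\perp$.

The next lemma uses a familiar Sylow argument; compare [K, §6].

**Lemma 2.** *Let $X$ be $G$ or $\mathrm{PGL}(V)$. Any subgroup of $X$ has at most $|N_X(\langle x\rangle)|$ conjugates under $X$ that contain $x$. Moreover,*
$$|N_G(\langle x\rangle)|\preceq q^\ell,\qquad |N_{\mathrm{PGL}(V)}(\langle x\rangle)|\preceq q^{2n-2}\le q^{\ell+\beta}.$$

*Proof.* The centraliser of $x$ in $\mathrm{GL}(V)$ is $E^\times\times\mathrm{GL}(V_0)$, where $E=\mathbb F_Q[x|_W]\cong\mathbb F_{Q^d}$. As $2d>n$, the cyclic group $E^\times$ contains a Sylow $r$-subgroup of $\mathrm{GL}(V)$. So in any $M\le X$, all subgroups of order $r$ are conjugate. Thus $x\in M\cap M^g$ implies $g\in MN_X(\langle x\rangle)$, which proves the first claim.

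The normaliser of $\langle x\rangle$ permutes the $d$ nontrivial eigenvalues, and the centraliser has index at most $d$ in it. Therefore
$$|N_{\mathrm{PGL}(V)}(\langle x\rangle)|\preceq Q^{d+(n-d)^2-1}\le q^{2n-2}.$$
For linear $G$ the middle term is $q^\ell$.

In the other cases, the adjoint map inverts $x$, so it is an automorphism of $E$ of order 2. Hence $E^\times$ contains exactly $Q^{d/2}+1$ isometries. The isometry group of $V_0$ has order $O(q)$ for $\mathrm{P\Omega}^+_n$ and for $\mathrm{PSU}_n$ with $n$ even, and order at most 2 otherwise. Factoring out the $q+1$ scalars in the unitary case gives the bound for $N_G(\langle x\rangle)$. The inequality $2n-2\le\ell+\beta$ is read from the table. ∎

## 4. Maximal subgroups containing $x$

The next lemma could also be extracted from [GPPS]. The direct proof follows the usual method of that subject, and is short because $d\ge n-2$.

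**Lemma 3.** *Suppose $x\in M\in\mathcal S$. Apart from finitely many isomorphism types, the socle $S$ of $M$ is not of Lie type in characteristic $p$.*

*Proof.* Suppose it is. After excluding finitely many $S$, including those with exceptional Schur multiplier, we may apply (F5) to $V$.

A prime dividing $|\mathrm{Out}(S)|$ but not $|S|$ divides $6\log_ps$, and hence divides $6bk$. By (1), $r>\max(3,b,k)$. So $r$ divides $|S|$, and therefore $|\mathrm{GL}_w(Q^k)|$. This gives $d\le wk$, and so
$$w^k\le n\le d+2\le wk+2.$$
If $k\ge2$, then either $(w,k)=(2,2)$ and $d\le4$, or $(w,k)=(2,3)$ and $d=6$. Both contradict (1).

Thus $k=1$. Then $Q$ is a power of $s$, so $d$ divides the order of $s$ modulo $r$. We compare the order formula for $S$ with (F5)(b), according to the root system of the algebraic group.

- In rank at most 3 we get $d\in\{1,2,3,4,6\}$, contradicting (1).
- In types $F_4,E_6,E_7,E_8$ we get $d\le12,18,18,30$ respectively, contradicting $n\le d+2$.
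- In type $D_4$, (1) leaves $d\in\{8,12\}$. In our table $n=8$ occurs only with $d=7$. So $9\le n\le14$, which is impossible.

Hence $S$ is one of the remaining classical groups, of natural dimension $\nu$.

Suppose $S$ is unitary and $Q=s$. Then $d\le2\nu$, so $V$ is, up to automorphisms, the natural module or (for $\nu=5$) its exterior square. Neither is self-dual. But $V\cong V^{(s)}\cong V^*$, where $V^{(s)}$ is the Frobenius twist, a contradiction.

Otherwise $S\le\mathrm{PGL}_\nu(Q)$, so $d\le\nu$ and $n\le\nu+2$. Then $V$ is a natural module for $S$, contrary to the definition of $\mathcal S$. ∎

**Lemma 4.** $\displaystyle\sum_{x\in M\in\mathcal S}|M|\preceq q^{\ell+\beta}$, *where the sum is over maximal subgroups of $G$.*

*Proof.* Let $S$ be the socle of such an $M$. If $S=A_c$ with $c\ge9$, then $c\le n+2$ [KL, 5.3.7]. If $S$ has Lie rank $l$ over $\mathbb F_s$ with $p\nmid s$, the Landazuri–Seitz bounds [KL, 5.3.9] give $s^l\le n^{O(1)}$, so $|S|\le s^{O(l^2)}\le n^{O(\log n)}$. By Lemma 3 and the classification, only finitely many other $S$ remain. Thus $|S|\le B$ for some $B=n^{O(n)}$, and $|M|\le|\mathrm{Aut}(S)|\le B^2$.

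There are at most two simple groups of each order. The full cover of $S$ has order at most $B^2$, so it has at most $B^2$ inequivalent absolutely irreducible representations over $\mathbb F_Q$. The socles therefore lie in at most $2B^3$ conjugacy classes of $\mathrm{PGL}(V)$.

By maximality, $M=G\cap N_{\mathrm{PGL}(V)}(S)$. Apply Lemma 2 to the groups $N_{\mathrm{PGL}(V)}(S)$. The number of $M$ is then $\preceq q^{\ell+\beta}$, and each has order $\preceq1$. ∎

Call a maximal subgroup a *subspace subgroup* if it lies in $\mathcal C_1$, or if it is $\mathrm O_n^\pm(q)<\mathrm{Sp}_n(q)$ with $q$ even.

**Proposition 5.** *Among the maximal subgroups $M$ containing $x$:*

(a) *the subspace subgroups satisfy $\sum i(M)=O(q^{\iota-n/3})$;*

(b) *the others satisfy $\sum i(M)\preceq q^{\ell+\beta}$.*

*Proof.* (a) An $x$-invariant subspace either lies in $V_0$ or contains $W$. Passing to perpendicular spaces, we see that a reducible $M$ is the stabiliser of a nonzero subspace of $V_0$.

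If $\dim V_0=1$, there is at most one such $M$. It is a section of $\mathrm{GU}_{n-1}(q)$ or of $\mathrm O_{n-1}(q)\times C_2$. By (3), $i(M)=O(q^{\iota-m})$.

If $\dim V_0=2$, then $G=\mathrm{P\Omega}_n^+(q)$. Since $r\nmid|\mathrm O_d^+(q)|$, both $W$ and $V_0$ have minus type. There are at most $q+2$ choices of $M$. Each is a section of $\mathrm O_{n-2}(q)\times\mathrm O_2(q)$ or $\mathrm O_{n-1}(q)\times C_2$, where $\mathrm O_{n-1}(q)\cong\mathrm{Sp}_{n-2}(q)$ for even $q$. By (3) they contribute $O(q\cdot q^{m^2-m})=O(q^{\iota-m+2})$. Here $m\ge7$, so $m-2\ge n/3$.

Finally let $G=\mathrm{Sp}_n(q)$ with $q$ even. Two $x$-invariant quadratic forms polarising to the symplectic form differ by the square of an $x$-invariant linear functional. This functional is zero because $V=W$. So at most one orthogonal subgroup contains $x$, and it contributes $O(q^{m^2})=O(q^{\iota-m})$.

(b) Lemma 4 covers $\mathcal S$. For the geometric classes, note that $r>n/2$ and that $r\nmid|\mathrm{GL}_k(Q)|$ for $k\le n/2$.

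- *Tensor subgroups* ($\mathcal C_4,\mathcal C_7$) lie in $\mathrm{PGL}_k(Q)\times\mathrm{PGL}_t(Q)$ or $\mathrm{PGL}_k(Q)\wr S_t$ with $k,t\le n/2$. Their orders are prime to $r$.
- *Subfield subgroups* ($\mathcal C_5$) lie in $\mathrm{PGL}_n(p^{b/t})$ with $t\ge2$. Their orders are prime to $r$, since $nb/t<db$.
- *Imprimitive subgroups* ($\mathcal C_2$) lie in the image of $\mathrm{GL}_{n/t}(Q)\wr S_t$. Containing $x$ forces $t\ge r$, so $t=n>db$. Then $G$ is orthogonal, $M$ has type $\mathrm O_1(q)\wr S_n$, and $|M|\le2^nn!\preceq1$.
- *Normalisers of symplectic-type groups* ($\mathcal C_6$) have order at most $n^2|\mathrm{Sp}_{2k}(t)|\preceq1$, where $n=t^k$.
- *Extension field subgroups* ($\mathcal C_3$) and the remaining *form stabilisers* ($\mathcal C_8$) are standard.

So, by Lemma 1, each geometric $M$ in (b) has $i(M)\preceq q^\beta$. By (F3) and Lemma 2, the number of them is $\preceq q^\ell$. ∎

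## 5. Automorphisms inverting $x$

**Proposition 6.** *Let $J$ be the set of involutions in $\mathrm{Aut}(G)$ that invert $x$. Then $\sum_{\alpha\in J}i(C_G(\alpha))\preceq q^{\ell+\beta}$.*

*Proof.* The set $J$ lies in one coset of $C_{\mathrm{Aut}(G)}(x)$, and $|\mathrm{Out}(G)|=O(nf)$. So $|J|\preceq q^\ell$ by Lemma 2. It remains to show that $H=C_G(\alpha)$ satisfies $i(H)\preceq q^\beta$. If $\alpha$ is not induced by $\mathrm{GL}(V)$, then $H$ is standard by (F4), and Lemma 1 applies.

Otherwise $\alpha$ is induced by some $a\in\mathrm{GL}(V)$ with $a^2$ scalar. If $G$ preserves a form, then $a$ is a similarity. Let $C$ be the centraliser of $a$ in the isometry group, or in $\mathrm{GL}(V)$ in the linear case.

Over the algebraic closure, $a$ interchanges the $\lambda$- and $\lambda^{-1}$-eigenlines of $x$ on $W$. Hence
$$W\otimes\overline{\mathbb F}_p\ \text{ is a direct sum of $d/2$ planes, on each of which $a$ acts as a non-scalar.}\tag{4}$$
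In particular $d$ is even. So $G$ is not unitary, and $n=2m$ if $G$ is linear.

**Odd $q$.** The eigenvalues of $a$ are $\pm\mu$ for some $\mu\in\mathbb F_{q^2}$. By (4), their multiplicities $k$ and $n-k$ are both at least $d/2$. Elements of $H$ lift to maps that commute with $a$ up to sign, so a subgroup of index at most 2 in $H$ is a section of $C$.

In each case below, the two alternatives correspond to $\mu\in\mathbb F_q$ and $\mu\notin\mathbb F_q$. When there is a form, the multiplier of $a$ is $\pm\mu^2$.

- If $G$ is linear, then $C$ is $\mathrm{GL}_{n/2}(q)^2$ or $\mathrm{GL}_{n/2}(q^2)$.
- If the multiplier is $\mu^2$, the eigenspaces are perpendicular, and $C$ is $Y_k(q)\times Y_{n-k}(q)$ or $Y_{n/2}(q^2)$.
- If the multiplier is $-\mu^2$, the eigenspaces are totally isotropic and dual, and $C$ is $\mathrm{GL}_{n/2}(q)$ or $\mathrm{GU}_{n/2}(q)$.

Thus $H$ is standard, and Lemma 1 applies.

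**Even $q$.** Here $n=2m$. Rescale $a$ so that $a^2=1$; it is then an isometry if there is a form. Put $u=a-1$, $U=uV$ and $k=\dim U$. Since $u^2=0$, (4) gives $d/2\le k\le m$. Involutions of $H$ lift to involutions of $C$. So if $R$ is the kernel of $C$ on $U$, then
$$i(H)\le i(C)\le|R|\,i(C/R)\le|R|\,\sigma(C/R).\tag{5}$$
If $G$ is linear, then $k=m$, $|R|=q^{m^2}$ and $C/R=\mathrm{GL}_m(q)$. By (3) and (5), $i(H)=O(q^{m^2+m(m+1)/2})=O(q^\beta)$.

Now suppose $G$ is symplectic or orthogonal, with bilinear form $(\ ,\ )$. The map $u$ is self-adjoint, so $[uv,uw]=(v,uw)$ defines a nondegenerate symmetric $C$-invariant form on $U$. There is a unique $z\in U$ with $[v,v]=[v,z]^2$ for all $v\in U$, and $C$ fixes $z$.

The form $[v,w]+[v,z][w,z]$ is alternating and $C$-invariant, with radical inside $\langle z\rangle$. If $k$ is even, it is therefore nondegenerate. If $k$ is odd, then $[z,z]=1$, and the form is nondegenerate on the invariant complement $z^\perp$. In both cases $C/R$ embeds in $\mathrm{Sp}_{2\lfloor k/2\rfloor}(q)$, so
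$$\sigma(C/R)=O(q^{k(k+2)/4}).$$

To bound $|R|$, extend a basis of $U$ to a basis $v_1,\dots,v_n$ of $V$, and choose the images of $v_{k+1},\dots,v_n$ in turn. Inner products with the earlier images impose $j-1$ independent linear conditions on the image of $v_j$. This leaves at most $q^{n-j+1}$ choices.

If a quadratic form $\phi$ is also preserved, fix one admissible image $w$. Any other is $w+v$, where $v$ is perpendicular to the earlier images and $(w,v)+\phi(v)=0$. This polynomial in $v$ has degree at most 2. Its linear part is nonzero, since $w$ is independent of the earlier images. So there are at most $2q^{n-j}$ choices.

Thus $|R|\le q^{\binom{n-k+1}2}$ in the symplectic case, and $|R|\le2^nq^{\binom{n-k}2}$ in the orthogonal case. In the symplectic case $k=m$, and the exponent of $q$ in (5) is
$$\binom{m+1}2+\frac{m(m+2)}4=\beta.$$
In the orthogonal case $k$ is $m$ or $m-1$, and the exponent is respectively
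$$\binom m2+\frac{m(m+2)}4\le\beta\qquad\text{or}\qquad\binom{m+1}2+\frac{m^2-1}4=\beta.\qquad∎$$

## 6. Proof of the theorem

We may assume $|G|>47!$, so that $G$ has no proper subgroup of index at most 47. Suppose the involution $y$ does not give a GRR. If $\langle x,y\rangle\ne G$, then $y$ lies in a maximal subgroup containing $x$.

Otherwise, (F1) gives a nontrivial automorphism $\alpha$ preserving $\{x,x^{-1},y\}$. It fixes $y$, the only involution in this set, so it must invert $x$. Then $\alpha^2$ fixes both generators. Hence $\alpha\in J$ and $y\in C_G(\alpha)$.

By Propositions 5 and 6 and (F2), the probability of failure is at most
$$O(q^{-n/3})+(n^nf)^{O(1)}q^{-\delta},\qquad\delta=\iota-\ell-\beta.$$
The values of $\delta$ are as follows.

| | linear | unitary | symplectic | orthogonal |
|---|---|---|---|---|
| $n=2m$ | $(m^2-5m+2)/2$ | $m^2-3m+1$ | $m^2/4-m$ | $(m^2-6m-3)/4$ |
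| $n=2m+1$ | $(m^2-m)/2$ | $m^2-m$ | – | $m^2/2-m$ |

In the stated ranges, each entry is at least $n^2/200$. Since $f\le\log_2q$, we have $(n^nf)^{O(1)}=O(q^{n^2/400})$. The probability of failure is therefore $O(q^{-n/3}+q^{-n^2/400})$. As $n\ge5$, this is $O\big((q^n)^{-1/80}\big)$, which tends to $0$ as $q^n\to\infty$. ∎
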